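\documentclass[12pt,technote,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Partial Difference Sets in Abelian $p$-Groups from Disjoint Spectra Plateaued Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regular partial difference sets are the connection sets of strongly regular Cayley graphs. It is a long-standing problem to decide which abelian groups contain a nontrivial one. In \cite{WF}, Wang and Fu designed generalized plateaued functions from their Walsh supports and assembled them into generalized bent functions. We transfer this method to arbitrary abelian $p$-groups and solve the problem for all abelian $p$-groups of square order. Firstly, if the largest cyclic factor of such a group is repeated, we construct a bent function on it which is invariant under all numerical multipliers. Its level sets are partial difference sets of Latin square type. Secondly, we prove that if the largest cyclic factor is not repeated, then a nontrivial partial difference set forces the group to be a direct product of two subgroups of equal order. Hence an abelian $p$-group of square order greater than $4$ contains a nontrivial regular partial difference set if and only if its largest cyclic factor is repeated or it is such a product. Finally, we determine the abelian $2$-groups which contain a reversible Hadamard difference set: a group of order $4^m$ contains one if and only if its exponent is at most $4$ or its largest cyclic factor is repeated.
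\end{abstract}

\section{Introduction}
Partial difference sets connect strongly regular graphs, two-weight codes, Schur rings and bent functions. We refer to the survey \cite{Ma} and the book \cite{BVM}. A basic question of the subject asks which abelian groups contain a nontrivial regular partial difference set. Most of the known examples lie in $p$-groups of square order, and the question has been open even for these groups.

We recall what is known. Every group $A\times B$ with $|A|=|B|\geq 3$ contains the partial difference set $(A\cup B)\setminus\{0\}$. Leung and Ma \cite{LM} obtained many more examples in $R\times R$ for finite local rings $R$, and Hou \cite{Hou} and Hou and Nechaev \cite{HN} enlarged the class of rings. Hou, Leung and Xiang \cite{HLX}, following Chen, Ray-Chaudhuri and Xiang \cite{CRX}, used Galois rings to reach the groups $\Z_{p^2}^t$. Product constructions were given by Polhill \cite{Polhill} and by Chen and Polhill \cite{CP}. These methods need a ring structure or a decomposition into factors which already contain examples. As far as we know, they do not reach a group such as $\Z_{p^3}^2\times\Z_{p^2}$. The nonexistence results come mainly from Schur rings. They include the groups of composite order with a cyclic Sylow subgroup \cite{Wielandt} and the groups $\Z_{p^a}\times\Z_{p^b}$ with $a\neq b$ \cite{Koch}, and this line of work was continued by Bercov \cite{Bercov}.

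A closely related question concerns Hadamard difference sets. By the theorems of Turyn \cite{Turyn}, Davis \cite{Davis} and Kraemer \cite{Kraemer}, an abelian group of order $4^m$ contains one if and only if its exponent is at most $2^{m+1}$. We know of no such criterion for reversible Hadamard difference sets. The standard examples lie in direct products of copies of $\Z_4$ and of groups $\Z_{2^a}^2$, the latter being due to Dillon \cite{Dillon2}; see \cite{DJ1,Ma}. Webster \cite{Webster} studied the problem by rational idempotents and gave necessary conditions. To our knowledge he also found examples in homocyclic groups of rank three.

Our starting point is the work of Wang and Fu \cite{WF}, which extends \cite{Hodzic,CM}. They prescribe the Walsh support of a plateaued function, realize it by means of a generalized bent function with values in $\Z_{p^k}$, and join functions with pairwise disjoint spectra into a bent function. We use the same plan on an abelian $p$-group, with the additional requirement that every building block be invariant under multipliers. Firstly, we show that each incident point-hyperplane pair of a projective space attached to the group yields such a block. A perfect matching between points and hyperplanes, together with an induction on the exponent, then gives an invariant bent function on every group of square order whose largest cyclic factor is repeated (Theorem \ref{thm:bent}). Secondly, we treat the groups whose largest cyclic factor is not repeated, by comparing a partial difference set with its dual (Theorem \ref{thm:non}). Finally, we combine the two results. This answers the first question for all abelian $p$-groups of square order (Theorem \ref{thm:pds}) and the second for all abelian $2$-groups (Theorem \ref{thm:rev}).

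Several ingredients are due to others. Building blocks with disjoint character supports are the basis of the construction of Davis and Jedwab \cite{DJ2}. The passage from bent functions to partial difference sets is known \cite{TPF,CP,AM}, and the duality in Section IV is Delsarte's \cite{Delsarte}. The use of the multiplier $1+p^{e-1}$ in Section IV comes from \cite{Koch,Bercov}. For odd $p$, Theorem \ref{thm:non} may be implicit in that work, and we claim no priority for this case or for Lemma \ref{lem:had}. The main new result is the existence theorem.

Section II fixes the notation and collects the facts that we use. Section III contains the construction, and Section IV the nonexistence theorem. In Section V we deduce the two classifications. Section VI concludes the paper.

\section{Preliminaries}
Let $p$ be a prime and let $G=\Z_{p^{e_1}}\times\dots\times\Z_{p^{e_l}}$ be a nontrivial abelian $p$-group of order $N$ and exponent $p^e$. We write
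\begin{equation}\label{eq:G}
G=\Z_{p^e}^r\times K,\qquad p^{e-1}K=0,
\end{equation}
and put $r(G)=r$. Thus the largest cyclic factor of $G$ is repeated exactly when $r(G)\geq2$. If $N$ is a square, we write $N=n^2$.

For $a,x\in G$ let $\langle a,x\rangle=\sum_i a_ix_i/p^{e_i}\in\mathbb{Q}/\Z$. Put $E(u)=\exp(2\pi\sqrt{-1}\,u)$ and $\zeta_p=E(1/p)$. The Fourier transform of $F:G\to\mathbb{C}$ is
\[
\widehat F(a)=\sum_{x\in G}F(x)E(-\langle a,x\rangle).
\]
We write $1_D$ for the indicator function of $D\subseteq G$, $\widehat D$ for its transform, and $\delta$ for $1_{\{0\}}$. A \emph{multiplier} is an integer prime to $p$.

\begin{lemma}\label{lem:mult}
If $F$ and $\widehat F$ both take rational values, then $F(tx)=F(x)$ for all $x\in G$ and all multipliers $t$.
\end{lemma}
\begin{proof}
The Galois automorphism $E(1/p^e)\mapsto E(t/p^e)$ sends $\widehat F(a)$ to $\widehat F(ta)$. Hence $\widehat F(ta)=\widehat F(a)$ for all $a$, and Fourier inversion gives the claim.
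\end{proof}

A set $D\subseteq G\setminus\{0\}$ with $D=-D$ and $|D|=k$ is a \emph{regular $(N,k,\lambda,\mu)$ partial difference set} (PDS) if $|D\cap(D+x)|$ equals $\lambda$ for all $x\in D$ and equals $\mu$ for all $x\in D'$, where $D'=G\setminus(D\cup\{0\})$. All PDSs below are regular. We call $D$ \emph{nontrivial} if its Cayley graph and the complement of that graph are connected, that is, if $D'\neq\emptyset$ and $0<\mu<k$. In this case $D'$ is also a nontrivial PDS. We use the following known facts.
\begin{itemize}
\item If $D$ is a nontrivial PDS, then $\widehat D$ takes exactly two values $\theta$ and $-s$ on $G\setminus\{0\}$, where $0<\theta<k$ and $s>1$. These values are integers unless $N$ is a non-square and $D$ has the Paley parameters $(N,\frac{N-1}2,\frac{N-5}4,\frac{N-1}4)$, in which case they are $(-1\pm\sqrt N)/2$ (see \cite{Ma,BVM}).
\item Let $N=n^2$, $0\notin D=-D$ and $|D|=\rho(n-1)$. If $\widehat D(a)\in\{n-\rho,-\rho\}$ for all $a\neq0$, then $D$ is a PDS with parameters
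\begin{equation}\label{eq:latin}
(n^2,\ \rho(n-1),\ n+\rho^2-3\rho,\ \rho^2-\rho),
\end{equation}
said to be of \emph{Latin square type} (see \cite{Ma}). It is nontrivial when $2\leq\rho\leq n-1$.
\item For $n\neq4$, every strongly regular graph with parameters $(n^2,2(n-1),n-2,2)$ is the $n\times n$ lattice graph, in which two cells of an $n\times n$ array are adjacent when they share a row or a column \cite{Shrikhande}.
\end{itemize}

A subset $D$ of a group of order $n^2$ is a \emph{Hadamard difference set} if the function $1-2\cdot1_D$ has Fourier transform of constant modulus $n$. Equivalently, $D$ is a difference set with parameters $(n^2,n(n\pm1)/2,n(n\pm2)/4)$. It is \emph{reversible} if $D=-D$.

We also need generalized bent functions of Maiorana-McFarland type on arbitrary abelian $p$-groups.

\begin{lemma}\label{lem:gb}
Let $L$ be an abelian $p$-group of square order, possibly trivial, and let $q$ be a power of $p$ with $qL=0$. There are functions $\phi,\phi^*:L\to\Z_q$ such that
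\begin{equation}\label{eq:gb}
\sum_{y\in L}E\big(u\phi(y)/q-u\langle c,y\rangle\big)=\sqrt{|L|}\;E\big(u\phi^*(c)/q\big)
\end{equation}
for all $c\in L$ and all multipliers $u$.
\end{lemma}
\begin{proof}
Take a subgroup $H$ of order $\nu=\sqrt{|L|}$, with coset representatives $y_1,\dots,y_\nu$. Take coset representatives $c_1,\dots,c_\nu$ of its annihilator $H^\perp$. Define $\phi(y_i+w)=q\langle c_i,w\rangle$ for $w\in H$. The left side of \eqref{eq:gb} equals
\[
\sum_{i}E(-u\langle c,y_i\rangle)\sum_{w\in H}E(u\langle c_i-c,w\rangle).
\]
The inner sum is $\nu$ for the unique $i$ with $c\in c_i+H^\perp$, and it is zero for every other $i$. So \eqref{eq:gb} holds with $\phi^*(c)=-q\langle c,y_i\rangle$ for this $i$.
\end{proof}

\section{Constructing homogeneous bent functions by spectral method}
In this section $G$ has square order $N=n^2$.

\subsection{The principle of the construction}
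For $X\subseteq G$, $f:X\to\F_p$ and $j\in\F_p^*$, define the Walsh transform
\[
W_{jf}(a)=\sum_{x\in X}\zeta_p^{jf(x)}E(-\langle a,x\rangle),\qquad a\in G.
\]
We call $f$ a \emph{plateaued block} with \emph{domain} $X$ and \emph{Walsh support} $Y$ if the following two conditions hold.
\begin{itemize}
\item For all $x\in X$ and all multipliers $t$, we have $tx\in X$ and $f(tx)=f(x)$.
\item There is a function $f^*:Y\to\F_p$ such that, for all $j\in\F_p^*$,
\begin{equation}\label{eq:block}
W_{jf}(a)=\begin{cases}n\,\zeta_p^{jf^*(a)}&\text{if }a\in Y,\\ 0&\text{if }a\notin Y.\end{cases}
\end{equation}
\end{itemize}
A \emph{homogeneous bent function} is a plateaued block with $X=Y=G$ and $f(0)=f^*(0)=0$.

The next proposition plays the role of \cite[Theorem 8]{WF}.

\begin{proposition}\label{prop:glue}
Let $f_0,\dots,f_h$ be plateaued blocks whose domains partition $G$ and whose Walsh supports partition $G$. Suppose that $0$ lies in the domain and in the Walsh support of $f_0$, and that $f_0(0)=f_0^*(0)=0$. Then the function $f$ which agrees with each $f_i$ on its domain is a homogeneous bent function.
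\end{proposition}
\begin{proof}
We have $W_{jf}=\sum_iW_{jf_i}$, and at each point exactly one term is nonzero.
\end{proof}

\begin{proposition}\label{prop:level}
Let $f$ be a homogeneous bent function on $G$. For $I\subseteq\F_p$ put $D_I=f^{-1}(I)\setminus\{0\}$ and $\rho=|I|n/p+1_I(0)$. Then $|D_I|=\rho(n-1)$ and
\begin{equation}\label{eq:level}
\widehat{D_I}(a)=n\cdot1_I(f^*(a))-\rho,\qquad a\neq0.
\end{equation}
In particular, $D_I$ is a PDS with parameters \eqref{eq:latin}.
\end{proposition}
\begin{proof}
Since $-1$ is a multiplier, $D_I=-D_I$. The indicator function of $f^{-1}(c)$ is $p^{-1}\sum_{j\in\F_p}\zeta_p^{j(f(x)-c)}$. By \eqref{eq:block}, its transform at $a$ is
\[
\frac Np\,\delta(a)+n\cdot1_{\{c\}}(f^*(a))-\frac np.
\]
Sum over $c\in I$, and subtract $1_I(0)$ to remove the point $0$. For $a\neq0$ this gives \eqref{eq:level}. For $a=0$ it gives $\rho(n-1)$, because $f^*(0)=0$.
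\end{proof}

\subsection{Two kinds of plateaued blocks}
In this subsection $G$ has the form \eqref{eq:G} with $e\geq2$ and $r\geq2$, and $q=p^{e-1}$. We write elements as $x=(x_1,\dots,x_r,\kappa)$ and $a=(a_1,\dots,a_r,\psi)$, where $\kappa,\psi\in K$. Let $\bar x\in\F_p^r$ be the reduction of $(x_1,\dots,x_r)$ modulo $p$. For $U\subseteq\F_p^r$ put
\[
G(U)=\{x\in G:\bar x\in U\}.
\]
The $i$-th unit vector of $\F_p^r$, and also that of $\Z_{p^e}^r$, is denoted by $\epsilon_i$.

The first kind of block is pulled back from a smaller group, in the same way as the functions with affine Walsh support in \cite[Theorem 1]{WF}.

\begin{lemma}\label{lem:centre}
Suppose that $G'=\Z_q^2\times\Z_{q/p}^{\,r-2}\times K$ has a homogeneous bent function $g$. Then $G$ has a plateaued block $f$ with domain $G(\F_p\epsilon_1)$, Walsh support $G(\F_p\epsilon_2)$ and $f(0)=f^*(0)=0$.
\end{lemma}
\begin{proof}
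The elements of the subgroup $G(\F_p\epsilon_1)$ are $x=(x_1,px_2',\dots,px_r',\kappa)$ with $x_i'\in\Z_q$. The map
\[
\pi(x)=\big(x_1\bmod q,\ x_2',\ x_3'\bmod q/p,\ \dots,\ x_r'\bmod q/p,\ \kappa\big)
\]
is a homomorphism onto $G'$. Its kernel has order $p^{r-1}$ and is generated by the elements $q\epsilon_i$ with $i\neq2$. Put $f=g\circ\pi$. This function is invariant under multipliers.

Since $f$ is constant on the cosets of $\ker\pi$, we have $W_{jf}(a)=0$ unless $p\mid a_i$ for all $i\neq2$, that is, unless $a\in G(\F_p\epsilon_2)$. For such an $a$ write $a_i=pa_i'$ for $i\neq2$, and let $a'$ be the image of $(a_1',a_2,a_3',\dots,a_r',\psi)$ in $G'$. Then $\langle a,x\rangle=\langle a',\pi(x)\rangle$, so
\[
W_{jf}(a)=p^{r-1}W_{jg}(a')=p^{r-1}\sqrt{|G'|}\,\zeta_p^{jg^*(a')}.
\]
As $|G|=p^{2(r-1)}|G'|$, this is \eqref{eq:block} with $f^*(a)=g^*(a')$.
\end{proof}

The second kind of block is built from a generalized bent function. It is the key step, because it places no restriction on $K$.

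\begin{lemma}\label{lem:flag}
Let $u,v\in\F_p^r$ be nonzero vectors with $u\cdot v=0$. Then $G$ has a plateaued block with domain $G(\F_p^*u)$ and Walsh support $G(\F_p^*v)$.
\end{lemma}
\begin{proof}
We first reduce to $u=\epsilon_1$ and $v=\epsilon_2$. Since $u\in v^\perp$, there is a basis $u_1=u,u_2,\dots,u_r$ of $\F_p^r$ with $v\cdot u_2=1$ and $v\cdot u_i=0$ for $i\neq2$. Lift the matrix with columns $u_i$ to $B\in GL_r(\Z_{p^e})$, and let $B$ and $B^T$ act trivially on $K$. Modulo $p$ we have $B\epsilon_1=u$ and $B^Tv=\epsilon_2$. If $f_0$ is a block for $(\epsilon_1,\epsilon_2)$ and $f(Bx)=f_0(x)$, then $W_{jf}(a)=W_{jf_0}(B^Ta)$. Hence $f$ is a block for $(u,v)$.

Now let $u=\epsilon_1$ and $v=\epsilon_2$. Put $L=\Z_{q/p}^{\,r-2}\times K$. Then $qL=0$ and $|G|=(p^{r-1}q)^2|L|$. So $|L|$ is a square, and
\begin{equation}\label{eq:n}
n=p^{r-1}q\sqrt{|L|}.
\end{equation}
Take $\phi,\phi^*:L\to\Z_q$ from Lemma \ref{lem:gb}. Let $h:\Z_q\to\F_p$ be the leading $p$-ary digit, that is, $h(b)=\lfloor bp/q\rfloor$ for $0\leq b<q$. Then $h(b+q/p)=h(b)+1$. For $j\in\F_p^*$ and $\omega\in\Z_q$ put
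\[
c_j(\omega)=\sum_{b\in\Z_q}\zeta_p^{jh(b)}E(-\omega b/q).
\]
Replacing $b$ by $b+q/p$ gives $c_j(\omega)=\zeta_p^{j-\omega}c_j(\omega)$. Hence $c_j(\omega)=0$ when $p\mid\omega$, and Fourier inversion yields
\begin{equation}\label{eq:inv}
\sum_{\omega\in\Z_q^*}c_j(\omega)E(\omega b/q)=q\,\zeta_p^{jh(b)}.
\end{equation}

Every $x\in G(\F_p^*\epsilon_1)$ has a unique expression
\[
x=t\,(1,pb,pw_3,\dots,pw_r,\kappa),\qquad t\in\Z_{p^e}^*,\quad b,w_i\in\Z_q,\quad\kappa\in K.
\]
Let $y\in L$ be the image of $(w_3,\dots,w_r,\kappa)$, and define
\begin{equation}\label{eq:f}
f(x)=h\big(b+\phi(y)\big).
\end{equation}
This value does not depend on $t$, so $f$ is invariant under multipliers.

The function $f$ is also invariant under translation by $q\epsilon_i$ for every $i\neq2$. For $i\geq3$ this holds because only $w_i\bmod q/p$ enters \eqref{eq:f}. For $i=1$ it holds because $x+q\epsilon_1=(1+qt^{-1})x$. Therefore $W_{jf}(a)=0$ unless $p\mid a_i$ for all $i\neq2$.

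Assume this, write $a_i=pa_i'$ for $i\neq2$, and let $c\in L$ be the image of $(a_3',\dots,a_r',\psi)$. Then
\[
\langle a,x\rangle=t\big(a_1'/q+a_2b/q+\langle c,y\rangle\big).
\]
So each term of $W_{jf}(a)$ depends only on $(t\bmod q,\,b,\,y)$, and every such triple arises from $p^{r-1}$ elements $x$. Summing first over $b$, we get
\[
W_{jf}(a)=p^{r-1}\sum_{t\in\Z_q^*}c_j(ta_2)\,E(-ta_1'/q)\sum_{y\in L}E\big(ta_2\phi(y)/q-t\langle c,y\rangle\big).
\]
This vanishes if $p\mid a_2$. Otherwise $a\in G(\F_p^*\epsilon_2)$. Let $d$ be the inverse of $a_2$ modulo $q$, and substitute $\omega=ta_2$. By \eqref{eq:gb}, \eqref{eq:inv} and \eqref{eq:n},
\[
W_{jf}(a)=p^{r-1}\sqrt{|L|}\sum_{\omega\in\Z_q^*}c_j(\omega)\,E\Big(\frac{\omega(\phi^*(dc)-da_1')}{q}\Big)=n\,\zeta_p^{\,jh(\phi^*(dc)-da_1')}.
\]
Thus \eqref{eq:block} holds with $f^*(a)=h(\phi^*(dc)-da_1')$.
\end{proof}

\subsection{The construction}
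\begin{theorem}\label{thm:bent}
Let $p$ be any prime and let $G$ be an abelian $p$-group of square order with $r(G)\geq2$. Then $G$ has a homogeneous bent function.
\end{theorem}
\begin{proof}
We use induction on $e$. If $e=1$, identify $G$ with $\F_n\times\F_n$. Let $Tr$ be the trace from $\F_n$ to $\F_p$, and take the partial spread function $f(x,y)=Tr(x/y)$, where $x/0=0$. It is invariant under multipliers. Summing first over $x$ gives
\[
\sum_{x,y\in\F_n}\zeta_p^{jf(x,y)-Tr(ax+by)}=n\,\zeta_p^{-jTr(b/a)}
\]
for all $a,b\in\F_n$ and $j\in\F_p^*$. The maps $(x,y)\mapsto\zeta_p^{Tr(ax+by)}$ are exactly the characters of $G$, so $f$ is a homogeneous bent function.

Let $e\geq2$. The group $G'$ of Lemma \ref{lem:centre} has square order and exponent $p^{e-1}$, and $r(G')\geq2$. By induction it has a homogeneous bent function. Hence $G$ has a block $f_0$ with domain $G(\F_p\epsilon_1)$, Walsh support $G(\F_p\epsilon_2)$ and $f_0(0)=f_0^*(0)=0$.

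Consider the bipartite graph whose two sides are copies of the set of one-dimensional subspaces of $\F_p^r$, with $\F_pu$ joined to $\F_pv$ when $u\cdot v=0$. It is regular of degree $(p^{r-1}-1)/(p-1)\geq1$. By K\H{o}nig's theorem its edge set is a union of perfect matchings. Choose one which contains the edge $(\F_p\epsilon_1,\F_p\epsilon_2)$.

For every other edge $(\F_pu,\F_pv)$ of this matching, take the block of Lemma \ref{lem:flag}. The domains of these blocks partition $G\setminus G(\F_p\epsilon_1)$, and their Walsh supports partition $G\setminus G(\F_p\epsilon_2)$. Together with $f_0$, they satisfy the hypotheses of Proposition \ref{prop:glue}.
\end{proof}

We illustrate the theorem with a group which is not a direct product of two subgroups of equal order.

\begin{example}
Let $G=\Z_{27}^2\times\Z_9$. Then $q=9$ and $L=\Z_9$. Write $b=b_0+3b_1$ and $\kappa=\kappa_0+3\kappa_1$ with digits in $\{0,1,2\}$. We may take $\phi(\kappa)=3\kappa_0\kappa_1$, and then \eqref{eq:f} becomes
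\[
f\big(t(1,3b,\kappa)\big)=b_1+\kappa_0\kappa_1\pmod 3.
\]
The bent function consists of three images of this block under $GL_2(\Z_{27})$ and one block pulled back from $G'=\Z_9^3$. The function on $G'$ consists in turn of twelve blocks from Lemma \ref{lem:flag} and one block pulled back from $\Z_3^2$. By Proposition \ref{prop:level}, $G$ contains a $(6561,2160,729,702)$ PDS.
\end{example}

\section{Groups whose largest cyclic factor is not repeated}
In this section $G=\Z_{p^e}\times K$ with $e\geq2$ and $p^{e-1}K=0$. The order $N$ need not be a square. Put
\[
M=\{x\in G:p^{e-1}x=0\},\qquad Z=p^{e-1}G.
\]
Then $M$ has index $p$, $Z$ has order $p$, $Z\subseteq M$ and $Z^\perp=M$. Fix $z\in Z\setminus\{0\}$. If $x\notin M$, then $p^{e-1}x$ generates $Z$, and therefore
\begin{equation}\label{eq:coset}
x+Z=\{(1+ip^{e-1})x:i\in\Z\},\qquad x\notin M.
\end{equation}

\begin{lemma}\label{lem:had}
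If $p=2$ and $e\geq3$, then $G$ contains no reversible Hadamard difference set.
\end{lemma}
\begin{proof}
Suppose $D$ is one, and put $F=1-2\cdot1_D$. Then $\widehat F$ is real, so it takes the integer values $\pm n$. By Lemma \ref{lem:mult} and \eqref{eq:coset}, $F(x+z)=F(x)$ for the $N/2$ elements $x\notin M$. An element $x$ of order $4$ in $\Z_{2^e}$ lies in $M$ and satisfies $x+z=-x$, so $F(x+z)=F(x)$ for this element too. Hence $\sum_xF(x)F(x+z)>0$. But this sum is zero because $|\widehat F|$ is constant.
\end{proof}

\subsection{Dual pairs}
We put Delsarte's duality in a symmetric form. A \emph{dual pair} $(D,D^*)$ consists of two subsets of $G\setminus\{0\}$, each closed under negation, together with integers $s,\Delta,s^*,\Delta^*$ such that
\[
\Delta\Delta^*=N,\qquad 2\leq s\leq\Delta-1,\qquad 2\leq s^*\leq\Delta^*-1,
\]
and such that $F=1_D+s\delta$ and $F^*=1_{D^*}+s^*\delta$ satisfy $\widehat F=\Delta F^*$. We put $\alpha=s/\Delta$ and $\alpha^*=s^*/\Delta^*$.

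\begin{lemma}\label{lem:dual}
(1) Every nontrivial PDS $D$ for which $\widehat D$ is integer-valued belongs to a dual pair $(D,D^*)$.

(2) If $(D,D^*)$ is a dual pair, then so is $(D^*,D)$. So is $(D',(D^*)')$, with $s$ and $s^*$ replaced by $\Delta+1-s$ and $\Delta^*+1-s^*$.

(3) If $(D,D^*)$ is a dual pair, then $D$ and $D^*$ are invariant under multipliers, and $D$ is a PDS with
\begin{equation}\label{eq:par}
k=s^*\Delta-s,\qquad\mu=(s^*-1)\alpha^*\Delta,\qquad\lambda=\mu+\Delta-2s.
\end{equation}
Moreover,
\begin{equation}\label{eq:star}
(s-1)(1-\alpha)=(s^*-1)(1-\alpha^*).
\end{equation}
\end{lemma}
\begin{proof}
(1) Let $\theta$ and $-s$ be the values of $\widehat D$ on $G\setminus\{0\}$. Put
\[
\Delta=\theta+s,\quad\Delta^*=N/\Delta,\quad s^*=(k+s)/\Delta,\quad D^*=\{a\neq0:\widehat D(a)=\theta\}.
\]
Then $2\leq s\leq\Delta-1$ and $\widehat F=\Delta F^*$. Inversion gives $\widehat{F^*}=\Delta^*F$. So $\widehat{D^*}$ equals $\Delta^*-s^*$ on $D$ and $-s^*$ on $D'$. These numbers are rational algebraic integers, so $s^*$ and $\Delta^*$ are integers.

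We have $s^*>1$ because $k>\theta$. The transform of $D'$ takes the values $s-1$ and $-(\theta+1)$ on $G\setminus\{0\}$. The same inequality for $D'$ therefore reads $(N-1-k+\theta+1)/\Delta>1$, which means $s^*<\Delta^*$.

(2) The first claim follows by inversion. For the second, the function $1+\Delta\delta-F$ has transform $\Delta(1+\Delta^*\delta-F^*)$.

(3) The invariance follows from Lemma \ref{lem:mult}, and $\widehat F(0)=\Delta s^*$ gives $k$. Since $(F^*)^2=F^*+s^*(s^*-1)\delta$, the convolution square of $F$ is
\[
F*F=\Delta F+\mu,
\]
with $\mu$ as in \eqref{eq:par}. Evaluation at the nonzero points shows that $D$ is a PDS with the stated $\lambda$ and $\mu$. Evaluation at $0$ gives $k+s^2=\Delta s+\mu$. After division by $\Delta$, this is \eqref{eq:star}.
\end{proof}

The multipliers act transitively on $Z\setminus\{0\}$. So each set of a dual pair either contains $Z\setminus\{0\}$ or is disjoint from it.

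\begin{lemma}\label{lem:ineq}
Let $(D,D^*)$ be a dual pair with $z\in D$. Then $\alpha\leq1/2$, and the following statements hold.

(1) If $z\in D^*$, then $|D\setminus M|=(p-1)(s^*-1)\Delta/p$, $\alpha^*\leq1/p$ and
\begin{equation}\label{eq:key}
(s^*-1)\Big(\frac{p-1}p-\alpha^*\Big)\leq1-2\alpha.
\end{equation}

(2) If $z\notin D^*$, then $s^*-1\leq\Delta^*/p$.
\end{lemma}
\begin{proof}
Put $T=|D\setminus M|$ and $\eta=1_{D^*}(z)$. The identity $\sum_{a\in Z}\widehat F(a)=p\sum_{x\in M}F(x)$ reads
\[
\Delta(s^*+(p-1)\eta)=p(\Delta s^*-T).
\]
Hence $T=(p-1)(s^*-\eta)\Delta/p$.

By \eqref{eq:coset}, the sets $D$ and $D+z$ agree outside $M$. Their intersection has size $\lambda$, and the complement of their union has size $N-2k+\lambda$. Therefore
\[
\lambda\geq T,\qquad N-2k+\lambda\geq\frac{p-1}pN-T.
\]
Substitute \eqref{eq:par} and divide by $\Delta$. The two inequalities become
\begin{gather}
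1-2\alpha\geq\frac{p-1}p(s^*-\eta)-\frac{s^*(s^*-1)}{\Delta^*},\label{eq:one}\\
\frac{\Delta^*}p-2s^*+1+\frac{s^*(s^*-1)}{\Delta^*}+\frac{p-1}p(s^*-\eta)\geq0.\label{eq:two}
\end{gather}

If $\eta=1$, the left side of \eqref{eq:two} is $(\Delta^*-ps^*)(\Delta^*-s^*+1)/(p\Delta^*)$. Hence $\alpha^*\leq1/p$. In this case \eqref{eq:one} is \eqref{eq:key}.

If $\eta=0$, the left side of \eqref{eq:two} is $(\Delta^*-p(s^*-1))(\Delta^*-s^*)/(p\Delta^*)$. Hence $s^*-1\leq\Delta^*/p$.

In both cases these bounds make the right side of \eqref{eq:one} nonnegative, so $\alpha\leq1/2$.
\end{proof}

\subsection{The nonexistence theorem}
\begin{theorem}\label{thm:non}
Let $G$ be an abelian $p$-group of exponent $p^e\geq p^2$ with $r(G)=1$, and let $D$ be a nontrivial PDS in $G$. Then $G=A\times B$ for two subgroups $A$ and $B$ of equal order. If $p$ is odd or $e\geq4$, they can be chosen so that $D$ or $D'$ equals $(A\cup B)\setminus\{0\}$.
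\end{theorem}
\begin{proof}
\emph{Step 1: $\widehat D$ is integer-valued.} Otherwise $D$ has the Paley parameters and $p$ is odd. For $t\equiv1\pmod p$, the Galois automorphism $E(1/p^e)\mapsto E(t/p^e)$ has odd order, so it fixes $\sqrt N$. Then $\widehat D(ta)=\widehat D(a)$ for all $a$, and hence $tD=D$. By \eqref{eq:coset}, the symmetric difference of $D$ and $D+z$ lies in $M$. Its size is $2(k-\lambda)$ or $2(k-\mu)$, which is at least $(N-1)/2$. This exceeds $|M|=N/p$, a contradiction.

\emph{Step 2: the parameters.} By Lemma \ref{lem:dual}, $D$ belongs to a dual pair $(D,D^*)$. Passing to complements if necessary, we assume $z\in D$. We claim that $\Delta=\Delta^*$ and that one of the following cases occurs:
\begin{itemize}
\item[(a)] $p=2$ and $s=\Delta/2$;
\item[(b)] $s=s^*=2$ and $\Delta>4$;
\item[(c)] $p=2$, $s=s^*=3$, $\Delta\geq8$ and $z\in D^*$.
\end{itemize}

Suppose first that $z\notin D^*$. Lemma \ref{lem:ineq} gives $\alpha\leq1/2$ and $s^*-1\leq\Delta^*/p$. The lemma also applies to the pair $((D^*)',D')$, where it gives
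\[
\Delta^*+1-s^*\leq\Delta^*/2,\qquad\Delta-s\leq\Delta/p.
\]
These four inequalities force $p=2$, $s=\Delta/2$ and $s^*=\Delta^*/2+1$. Now \eqref{eq:star} reads $\Delta/4-1/2=\Delta^*/4-1/2$. So $\Delta=\Delta^*$, and we are in case (a).

Suppose next that $z\in D^*$. Apply Lemma \ref{lem:ineq}(1) to $(D,D^*)$ and to $(D^*,D)$. We get $\alpha,\alpha^*\leq1/p$. Since $(p-1)/p\geq1/2$, we also get
\[
(s^*-1)(1-2\alpha^*)\leq2(1-2\alpha),\qquad(s-1)(1-2\alpha)\leq2(1-2\alpha^*).
\]
If one of $\alpha,\alpha^*$ equals $1/2$, then both do and $p=2$. Then \eqref{eq:star} gives $s=s^*$, so $\Delta=\Delta^*$, and we are in case (a).

Otherwise $\alpha,\alpha^*<1/2$, and the product of the two inequalities gives $(s-1)(s^*-1)\leq4$. If $s=2$, then \eqref{eq:star} gives $(s^*-1)/2<1$, so $s^*=2$. By symmetry, $s^*=2$ implies $s=2$. Hence $s=s^*\in\{2,3\}$. Then \eqref{eq:star} gives $\alpha=\alpha^*$, that is, $\Delta=\Delta^*$. For $s=2$ we have $\Delta>4$, which is case (b). For $s=3$, \eqref{eq:key} reads $2(p-1)/p\leq1$, so $p=2$. As $\Delta>6$ is a power of $2$, this is case (c).

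The claim is proved. In particular, $N=n^2$ with $n=\Delta$.

\emph{Step 3: case (b).} By \eqref{eq:par}, the parameters of $D$ are $(n^2,2(n-1),n-2,2)$ with $n>4$. So the Cayley graph of $D$ is the lattice graph. Its maximal cliques are its $2n$ rows and columns, which we call lines. The translations of $G$ permute the lines. Let $A$ and $B$ be the two lines through $0$. Every line is a translate of $A$ or of $B$.

Suppose that the lines form one orbit. Since $G$ is abelian, they all have the same stabilizer, of order $n/2>1$. This stabilizer fixes $A\cap B=\{0\}$, which is impossible for a nonzero translation. So there are two orbits, and each point lies on exactly one line of each orbit. Thus each orbit has $n$ lines, and the stabilizer of $A$ has order $n$. It is contained in $A$ because $0\in A$, so it equals $A$. The same holds for $B$. Hence $A$ and $B$ are subgroups, $G=A\times B$ and $D=(A\cup B)\setminus\{0\}$.

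\emph{Step 4: cases (a) and (c).} In case (a), $\widehat D(a)=\pm n/2$ for $a\neq0$. So the transform of $1-2\cdot1_D$ has modulus $n$ at every $a\neq0$, and by Parseval's identity also at $a=0$. Thus $D$ is a reversible Hadamard difference set, and $e=2$ by Lemma \ref{lem:had}. Here $n=2s\geq4$.

In case (c), \eqref{eq:par} and Lemma \ref{lem:ineq}(1) give $\mu=6$ and $\lambda=n=|D\setminus M|$. Since $D\setminus M\subseteq D\cap(D+z)$, the two sets coincide. In particular,
\begin{equation}\label{eq:empty}
D\cap(D+z)\cap M=\emptyset.
\end{equation}
Suppose $e\geq4$. Take $x\in D\setminus M$ and put $y=2^{e-2}x$. Then $y\in M$ and $2y=z$. The $2^{e-1}$ generators of the cyclic group $\langle x\rangle$ lie in $D$, and translation by $y$ permutes them. Hence $|D\cap(D+y)|\geq8>\mu$, so $y\in D$. Then $y-z=-y\in D$, which contradicts \eqref{eq:empty}. Therefore $e\leq3$ in case (c).

So cases (a) and (c) occur only for $p=2$ and $e\leq3$, and in both we have $n\geq2^e$. Hence $|K|=n^2/2^e\geq n$. Write $K=\Z_4^b\times\Z_2^c$. If $e=2$, then $b=0$. If $e=3$, then $c$ is odd because $N$ is a square. In either case $K$ has a direct factor of every order dividing $|K|$. Let $B$ be a direct factor of $K$ of order $n$. Then $G=A\times B$ with $|A|=n$.
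\end{proof}

\section{The classification theorems}
\begin{theorem}\label{thm:pds}
Let $p$ be a prime and let $G$ be an abelian $p$-group of square order $n^2>4$. Then $G$ contains a nontrivial regular partial difference set if and only if at least one of the following conditions holds:

(1) the largest cyclic factor of $G$ is repeated;

(2) $G$ is a direct product of two subgroups of order $n$.

If (1) holds, then $G\setminus\{0\}$ is partitioned into $p$ partial difference sets of Latin square type, one with $\rho=n/p+1$ and $p-1$ with $\rho=n/p$, and every union of them is again of Latin square type.
\end{theorem}
\begin{proof}
If (1) holds, Theorem \ref{thm:bent} and Proposition \ref{prop:level} give the stated partition. The set $D_{\{0\}}$ is nontrivial, because $2\leq n/p+1\leq n-1$ for $n>2$. If (2) holds and $G=A\times B$, then $(A\cup B)\setminus\{0\}$ is a nontrivial PDS with $\rho=2$.

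Conversely, let $G$ contain a nontrivial PDS and suppose that (1) fails. Then $r(G)=1$, and $e\geq2$ since $|G|$ is a square. So (2) holds by Theorem \ref{thm:non}.
\end{proof}

\begin{theorem}\label{thm:rev}
Let $G$ be an abelian group of order $4^m$, where $m\geq1$. Then $G$ contains a reversible Hadamard difference set if and only if the exponent of $G$ is at most $4$ or the largest cyclic factor of $G$ is repeated.
\end{theorem}
\begin{proof}
The necessity is Lemma \ref{lem:had}. If $r(G)\geq2$, let $f$ be the function of Theorem \ref{thm:bent}. Then $(-1)^f$ is an even function with transform $\pm2^m$. So $f^{-1}(1)$ is a reversible Hadamard difference set.

The remaining groups are $\Z_4\times\Z_2^{2m-2}$. The function $1-2\delta$ on $\Z_4$ is even and has transform $\pm2$. Its product with $(-1)^g$, for a Boolean bent function $g$ on $\Z_2^{2m-2}$, is even and has transform $\pm2^m$.
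\end{proof}

We close this section with two examples and a remark on the other orders.

\begin{example}
By Theorem \ref{thm:rev}, the group $\Z_8^3\times\Z_2$ contains a reversible $(1024,496,240)$ difference set, and $\Z_{16}^2\times\Z_8\times\Z_2$ contains a reversible $(4096,2016,992)$ difference set. Neither group is a direct product of copies of $\Z_4$ and of groups $\Z_{2^a}^2$.
\end{example}

\begin{example}
For every prime $p$, the group $\Z_{p^5}\times\Z_{p^3}\times\Z_{p^2}^2$ of order $p^{12}$ contains no nontrivial PDS. Indeed, its largest cyclic factor is not repeated, and no selection from the exponents $5,3,2,2$ has sum $6$. On the other hand, $\Z_{p^5}^2\times\Z_{p^2}$ has the same order and exponent, and it contains one by Theorem \ref{thm:pds}.
\end{example}

\begin{remark}
Theorem \ref{thm:non} does not assume that the order is a square. It shows that an abelian $p$-group of non-square order with $r(G)=1$ contains no nontrivial PDS unless it has prime order. We do not decide the groups of non-square order with $r(G)\geq2$. They include the elementary abelian groups of odd rank, for which the question contains the existence problem for projective two-weight codes of odd dimension.
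\end{remark}

\section{Conclusion}
We applied the method of prescribed Walsh supports and disjoint spectra from \cite{WF} to functions on abelian $p$-groups which are invariant under multipliers. The results are as follows.

(1) By Theorem \ref{thm:bent}, every abelian $p$-group of square order with a repeated largest cyclic factor carries a homogeneous bent function, whatever its other factors are.

(2) By Theorems \ref{thm:non} and \ref{thm:pds}, the abelian $p$-groups of square order which contain a nontrivial regular partial difference set, or equivalently which admit a primitive strongly regular Cayley graph, are completely determined.

(3) By Theorem \ref{thm:rev}, the abelian $2$-groups which contain a reversible Hadamard difference set are completely determined.

Besides the groups of non-square order, it remains to decide which parameter sets occur in a given group. The Paley parameters and the negative Latin square type parameters are of particular interest.

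\begin{thebibliography}{99}
\bibitem{AM}
N. Anbar and W. Meidl, Bent partitions, \emph{Des. Codes Cryptogr.}, vol. 90, pp. 1081-1101, 2022.
\bibitem{Bercov}
R. D. Bercov, The double transitivity of a class of permutation groups, \emph{Canad. J. Math.}, vol. 17, pp. 480-493, 1965.
\bibitem{BVM}
A. E. Brouwer and H. Van Maldeghem, Strongly Regular Graphs, Cambridge University Press, Cambridge, 2022.
\bibitem{CM}
A. \c{C}e\c{s}melio\u{g}lu and W. Meidl, A construction of bent functions from plateaued functions, \emph{Des. Codes Cryptogr.}, vol. 66, pp. 231-242, 2013.
\bibitem{CP}
Y. Q. Chen and J. Polhill, Partial difference sets and amorphic group schemes from pseudo-quadratic bent functions, \emph{J. Algebraic Combin.}, vol. 37, 2013.
\bibitem{CRX}
Y. Q. Chen, D. K. Ray-Chaudhuri and Q. Xiang, Constructions of partial difference sets and relative difference sets using Galois rings II, \emph{J. Combin. Theory A}, vol. 76, pp. 179-196, 1996.
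\bibitem{Davis}
J. A. Davis, Difference sets in abelian 2-groups, \emph{J. Combin. Theory A}, vol. 57, pp. 262-286, 1991.
\bibitem{DJ1}
J. A. Davis and J. Jedwab, A survey of Hadamard difference sets, in Groups, Difference Sets, and the Monster, de Gruyter, Berlin, pp. 145-156, 1996.
\bibitem{DJ2}
J. A. Davis and J. Jedwab, A unifying construction for difference sets, \emph{J. Combin. Theory A}, vol. 80, pp. 13-78, 1997.
\bibitem{Delsarte}
P. Delsarte, An algebraic approach to the association schemes of coding theory, \emph{Philips Res. Rep. Suppl.}, no. 10, 1973.
\bibitem{Dillon2}
J. F. Dillon, Difference sets in 2-groups, \emph{Contemp. Math.}, vol. 111, pp. 65-72, 1990.
\bibitem{Hodzic}
S. Hod\v{z}i\'{c}, E. Pasalic, Y. Wei and F. Zhang, Designing plateaued Boolean functions in spectral domain and their classification, \emph{IEEE Trans. Inf. Theory}, vol. 65, no. 9, pp. 5865-5879, 2019.
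\bibitem{Hou}
X.-D. Hou, Bent functions, partial difference sets, and quasi-Frobenius local rings, \emph{Des. Codes Cryptogr.}, vol. 20, pp. 251-268, 2000.
\bibitem{HLX}
X.-D. Hou, K. H. Leung and Q. Xiang, New partial difference sets in $\Z_{p^2}^t$ and a related problem about Galois rings, \emph{Finite Fields Appl.}, vol. 7, pp. 165-188, 2001.
\bibitem{HN}
X.-D. Hou and A. A. Nechaev, A construction of finite Frobenius rings and its application to partial difference sets, \emph{J. Algebra}, vol. 309, pp. 1-9, 2007.
\bibitem{Koch}
R. Kochend\"{o}rffer, Untersuchungen \"{u}ber eine Vermutung von W. Burnside, \emph{Schr. Math. Sem. Inst. Angew. Math. Univ. Berlin}, vol. 3, pp. 155-180, 1937.
\bibitem{Kraemer}
R. G. Kraemer, Proof of a conjecture on Hadamard 2-groups, \emph{J. Combin. Theory A}, vol. 63, pp. 1-10, 1993.
\bibitem{LM}
K. H. Leung and S. L. Ma, Constructions of partial difference sets and relative difference sets on $p$-groups, \emph{Bull. London Math. Soc.}, vol. 22, pp. 533-539, 1990.
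\bibitem{Ma}
S. L. Ma, A survey of partial difference sets, \emph{Des. Codes Cryptogr.}, vol. 4, pp. 221-261, 1994.
\bibitem{Polhill}
J. Polhill, Generalizations of partial difference sets from cyclotomy to nonelementary abelian $p$-groups, \emph{Electron. J. Combin.}, vol. 15, 2008.
\bibitem{Shrikhande}
S. S. Shrikhande, The uniqueness of the $L_2$ association scheme, \emph{Ann. Math. Statist.}, vol. 30, pp. 781-798, 1959.
\bibitem{TPF}
Y. Tan, A. Pott and T. Feng, Strongly regular graphs associated with ternary bent functions, \emph{J. Combin. Theory A}, vol. 117, pp. 668-682, 2010.
\bibitem{Turyn}
R. J. Turyn, Character sums and difference sets, \emph{Pacific J. Math.}, vol. 15, pp. 319-346, 1965.
\bibitem{WF}
J. Wang and F.-W. Fu, Some new constructions of generalized plateaued functions, arXiv preprint, 2021.
\bibitem{Webster}
J. D. Webster, Reversible difference sets with rational idempotents, \emph{Arab. J. Math.}, vol. 2, 2013.
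\bibitem{Wielandt}
H. Wielandt, Finite Permutation Groups, Academic Press, New York, 1964.
\end{thebibliography}
\end{document}
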